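\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmi}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Aut}{\mathcal{A}ut}
\newcommand{\Na}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\H}{\mathrm{H}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\N}{\mathcal{N}}
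\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Ug}{\mathfrak{U}}

\title{\bf Logarithmic embeddings of hypersurface schemes\\ and the embedding problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F.~Kato found a criterion for a normal crossing variety to have a logarithmic embedding. We extend it to every scheme which is \'etale locally a divisor of a smooth variety, with no condition on the singularities, the multiplicities or the characteristic. We then ask whether a logarithmic embedding of a normal crossing variety comes from a genuine one. It does for affine varieties. For projective varieties it need not, in any dimension $\geq 2$. In every dimension $\geq 6$ the existence of a genuine embedding is algorithmically undecidable.
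\end{abstract}

\section{Introduction}

Let $X$ be a separated scheme of finite type over a field $k$. We call $X$ a {\it hypersurface scheme} if it is \'etale locally an effective Cartier divisor of a smooth $k$-scheme. The basic examples are the {\it normal crossing varieties}, whose local equations are $T_1\cdots T_l=0$. The {\it embedding problem} asks whether $X$ is globally a divisor of a smooth $k$-scheme $V$ (cf.\ \cite[\S1]{Kat}, \cite[Problem 2.4]{Tzi}).

Such an embedding induces a log structure on $X$. A log structure which arises in this way \'etale locally is said to be of {\it embedding type}, and $X$ together with it is a {\it logarithmic embedding} \cite{Ste,Kat}. Let $\T^1_X$ be the sheaf of first order deformations of $X$. Kato \cite[Theorem 4.4]{Kat} proved that a normal crossing variety has a logarithmic embedding exactly when $\T^1_X$, which is a line bundle on the singular locus, extends to a line bundle on $X$. From this he deduced the criterion of Kawamata--Namikawa \cite{KN} for log structures of semistable type.

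These results have been extended several times. Olsson \cite{Ols} treated semistable varieties over a general base, and Li \cite{Li} allowed monomial equations whose exponents are invertible. Schr\"oer--Siebert \cite{SS} obtained the analogue of Kato's criterion for spaces modelled on boundaries of Gorenstein toric varieties which are regular in codimension two. Gross--Siebert \cite{GS} and Corti--Ruddat \cite{CR} classified log structures over the standard log point on toroidal crossing spaces. In all these works the local models are monomial or toric, at least at the generic points of the strata.

The notion of logarithmic embedding makes sense for every hypersurface scheme, and our first aim is to decide its existence in that generality. Here the log structures need not be coherent, and the singular locus is no longer the right place to look. We define a closed subscheme $D\subset X$, the {\it crossing locus}, and a line bundle $\Co_X$ on $D$, the {\it reduced conormal bundle}. Both are intrinsic to $X$. If $X$ is a divisor of a smooth scheme $V$, then $\Co_X=\O_V(-X_{\rm red})|_D$. We call $X$ {\it tame} if the multiplicities of its irreducible components are non-zero in $k$. This holds if $X$ is reduced, or if $k$ has characteristic zero.

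\begin{thmi}[Theorem \ref{main}]
A hypersurface scheme $X$ has a logarithmic embedding if and only if $\Co_X$ extends to a line bundle on $X$, and the extensions classify the logarithmic embeddings. If $X$ is tame, the same holds with $\T^1_X|_D$ in place of $\Co_X$.
\end{thmi}

For a normal crossing variety $D$ is the singular locus, and we recover Kato's theorem. The second assertion fails without tameness, in every positive characteristic (Example \ref{wild}). The proof also allows singular ambient spaces, and so removes the toric hypothesis from the criterion of \cite{SS} for schemes over a field (Theorem \ref{general}). Log structures of semistable type are treated in Theorem \ref{semistable}.

Our second aim is to determine how far the criterion is from a solution of the embedding problem itself.

\begin{thmi}[Corollary \ref{affinecor}, Theorem \ref{counter}]
Every logarithmic embedding of an affine normal crossing variety is induced by an embedding as a divisor of a smooth affine variety. In every dimension $\geq2$ there is a projective simple normal crossing variety which has a logarithmic embedding but is not a divisor of any smooth scheme.
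\end{thmi}

The second statement is a counterpart of the examples of Persson--Pinkham \cite{PP} for the smoothing problem. One might hope to repair the criterion by adding further conditions. No conditions which can be checked by an algorithm will do.

\begin{thmi}[Theorem \ref{undec}]
Fix a field $k$ and an integer $d\geq6$. No algorithm decides whether a given $d$-dimensional projective simple normal crossing variety, defined over the prime field, is a divisor of a smooth $k$-variety. This remains so for varieties which have a logarithmic embedding and no triple points.
\end{thmi}

We do not know whether the problem is decidable for $2\leq d\leq5$. The proof encodes Diophantine equations in line bundles on a power of an elliptic curve. Such powers were used by Poonen \cite{Po2} for an undecidable problem about automorphisms. Kanel-Belov and Chilikov \cite{KC} proved undecidability for a different embedding problem, in which the ambient variety is given.

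The paper is arranged as follows. We construct the crossing locus in \S2 and the line bundles on it in \S3. The criterion is proved in \S4, and its semistable version in \S5. In these sections the local computation of automorphisms adapts \cite[Lemma 4.5, Remark 4.7]{Kat}, and the use of gerbes follows \cite{SS}. What we add is a reduction to codimension one, which takes the place of coherence, and the use of the reduced divisor, which removes tameness. Genuine embeddings are studied in \S6 and \S7.

\medskip
{\sc Conventions}: Schemes are separated and of finite type over $k$. Log structures \cite{KK} are taken in the \'etale topology, and $\Mb=\M/\O^\times$. We write $\O_{X,\bar x}$ for the strict henselization at a geometric point; its dimension is the {\it codimension} of the point. We put $\P(\mathcal F)=\operatorname{Proj}\operatorname{Sym}\mathcal F$, and $\Na$ contains $0$.

\section{Local charts and the crossing locus}

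In \S\S2--5, $X$ is a scheme which satisfies Serre's condition $(S_2)$ and is covered by local charts in the following sense.

\begin{dfn}
A {\it local chart} $(U,V)$ consists of an \'etale morphism $U\to X$ and an embedding of $U$ as an effective Cartier divisor of a scheme $V$, such that $V$ is regular at every point of $U$ of codimension $\leq1$ in $U$. It is {\it smooth} if $V$ is smooth over $k$. It is {\it simple} if $V$ is regular and every irreducible component of $U$ is geometrically unibranch.
\end{dfn}

Hypersurface schemes are those covered by smooth local charts. They are Cohen--Macaulay, so they satisfy $(S_2)$. A {\it refinement} of $(U,V)$ is a local chart $(U\times_VV',V')$ with $V'\to V$ \'etale. Every scheme \'etale over $U$ is Zariski locally of the form $U\times_VV'$ \cite[I, 8.1]{SGA1}.

\begin{lem}\label{compare}
Two smooth local charts $(U,V)$ and $(U,V')$ have a common refinement around each $x\in U$.
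\end{lem}

\begin{proof}
Put $n=\dim_xU+1$. The space $\Omega^1_U\otimes k(x)$ has dimension $n$ or $n-1$. Choose functions near $x$ whose differentials form a basis of it, and lift them to $V$ and to $V'$. If there are only $n-1$ of them, add a local equation of $U$ in $V$, respectively in $V'$. After shrinking, we get \'etale maps $V\to\A^n\leftarrow V'$ which agree on $U$.

The diagonal copy of $U$ in $V\times_{\A^n}V'$ is open in $U\times_{\A^n}V'$ and in $V\times_{\A^n}U$, since it is a section of an \'etale map. Removing its complements in these two closed subschemes gives the common refinement.
\end{proof}

\begin{lem}\label{simple}
A local chart $(U,V)$ has a simple refinement around each point $x\in U$ of codimension $\leq1$.
\end{lem}

\begin{proof}
After refining, $V$ is regular and the minimal primes of $\O_{U,x}$ and $\O_{U,\bar x}$ correspond bijectively. Each component $Z$ through $x$ is then geometrically unibranch at $x$. The geometrically unibranch points of $Z$ are those over which the normalization has a single geometric point, so they form a constructible set. This set contains $x$ and the generic point, which are all the generizations of $x$ in $Z$. Hence it contains a neighborhood of $x$ in $Z$, and it remains to shrink $V$.
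\end{proof}

Given local charts covering $X$, let $j\colon X^\circ\hookrightarrow X$ be the union of the images of their simple refinements. By Lemma \ref{simple} and $(S_2)$,
\begin{equation}\label{hartogs}
\O_X=j_*\O_{X^\circ}.
\end{equation}

Let $\bar x$ be a geometric point of $U$ at which $V$ is regular. Then $R=\O_{V,\bar x}$ is factorial, and
\[
A=\O_{X,\bar x}=R/(f),\qquad f=f_1^{m_1}\cdots f_l^{m_l},
\]
with pairwise non-associated prime elements $f_i$. The minimal primes of $A$ are $\p_i=f_iA$, and $m_i$ is the length of $A_{\p_i}$. Put $\ag_i=\Ann(\p_i)=(f/f_i)A\cong R/(f_i)$.

\begin{lem}\label{ann}
The sum of the $\ag_i$ is direct. We have $\ag_i\ag_j=0$ for $i\neq j$, and $\ag_i^2=0$ if $m_i\geq2$. The quotient of $A$ by a sum of some of the $\ag_i$ is zero or has depth $\geq\dim A-1$.
\end{lem}

\begin{proof}
A relation $\sum a_if/f_i=bf$ in $R$ gives $\sum_i a_i\prod_{j\neq i}f_j=b\prod_jf_j$. So $f_i$ divides $a_i$, and the sum is direct. The product $(f/f_i)(f/f_j)$ is a multiple of $f$ whenever $f_if_j$ divides $f$. The last assertion follows because $A$ and all the $\ag_i$ have depth $\dim A$.
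\end{proof}

\begin{dfn}
Let $\J\subset\O_X$ (resp.\ $\J'\subset\O_X$) be the sheaf of functions whose germ at every geometric point of codimension $\leq1$ lies in $\sum\ag_i$ (resp.\ in $\sum m_i\ag_i$).
\end{dfn}

For an irreducible component $Z$, we write $\I_Z$ for its reduced ideal and $m_Z$ for its multiplicity.

\begin{pro}\label{coherent}
The ideals $\J$ and $\J'$ are coherent. On a simple local chart,
\[
\J=\bigoplus_Z\Ann(\I_Z),\qquad \J'=\bigoplus_Zm_Z\Ann(\I_Z).
\]
\end{pro}

\begin{proof}
On a simple local chart, the stalk of $\sum\Ann(\I_Z)$ at every geometric point is $\bigoplus\ag_i$. By Lemma \ref{ann}, the quotient by this ideal has no associated point of codimension $\geq2$. So membership in it can be tested in codimension $\leq1$, and it equals $\J$. Thus $\J|_{X^\circ}$ is coherent. So is $\J$, being the kernel of $\O_X\to j_*(\O_{X^\circ}/\J|_{X^\circ})$. The proof for $\J'$ is the same.
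\end{proof}

Let $D\subset D'$ be the closed subschemes defined by $\J\supset\J'$. We call $D$ the {\it crossing locus}. If $X$ is tame, then $D=D'$. We put
\[
\K=\Ker(\O_X^\times\to\O_D^\times),\qquad\K'=\Ker(\O_X^\times\to\O_{D'}^\times).
\]

\begin{exa}\label{pinch}
For a normal crossing variety, $D$ is the reduced singular locus. For a normal hypersurface scheme it is empty. For the pinch point $x^2=y^2z$ in characteristic $\neq2$, it is the reduced line $x=y=0$. For $t^m=0$, it is given by $t^{m-1}=0$.
\end{exa}

\section{Line bundles on the crossing locus}

The log structure {\it associated} to a local chart $(U,V)$ is the pull-back to $U$ of the log structure of functions on $V$ which are invertible outside $U$. It is integral. Its characteristic monoid at $\bar x$ consists of the elements of $R=\O_{V,\bar x}$ which divide a power of an equation $f$ of $U$, modulo units.

Let $\M$ be a log structure on $X$ which is locally of this form. Let $\mathcal P$ be the \'etale sheaf whose sections are the $\Na$-valued functions on the set of generic points. The generic stalks of $\Mb$ are equal to $\Na$, and taking generic germs gives a map
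\[
\Mb\longrightarrow\mathcal P .
\]
This map is injective. Indeed, $R/(f)$ has no embedded primes, so an element of $R[1/f]$ which has no pole at the minimal primes of $(f)$ lies in $R$. The map is bijective where $V$ is regular. Every isomorphism between two such log structures respects it, because $\Na$ has no non-trivial automorphism. At the pinch point of Example \ref{pinch} the stalk of $\Mb$ is $\Na$, while it is $\Na^2$ at the other points of $D$. So $\M$ need not be coherent.

The sheaf $\mathcal P$ has two distinguished sections: the constant function $\delta=1$, and the function $\rho$ which gives the multiplicities. The section $\rho$ always lies in $\Mb$, and so does $\delta$ if the local charts are smooth. For a global section $w$ of $\Mb$, its preimage in $\M$ is the $\O_X^\times$-torsor of generators of a line bundle $\L_w(\M)$. On a local chart,
\begin{equation}\label{local}
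\L_\rho=\O_V(-U)|_U,\qquad\L_\delta=\O_V(-U_{\rm red})|_U .
\end{equation}

An automorphism of the log structure $\alpha\colon\M\to\O_X$ is the identity on $\Mb$. So the automorphisms are the maps $s\mapsto h(\bar s)s$, where $h\colon\Mb\to\O_X^\times$ is a homomorphism satisfying
\begin{equation}\label{autcond}
h(\bar s)\alpha(s)=\alpha(s)\quad\text{for all local sections $s$ of $\M$}.
\end{equation}
The automorphism $h$ acts on $\L_w(\M)$ as multiplication by $h(w)$.

\begin{pro}\label{aut}
The map $h\mapsto h(\rho)$ is a split surjection $\Aut(\M)\to\K'$, and it is bijective if $X$ is tame. If the local charts are smooth, $h\mapsto h(\delta)$ is an isomorphism $\Aut(\M)\to\K$.
\end{pro}

\begin{proof}
By (\ref{hartogs}) and adjunction, a homomorphism $\Mb\to\O^\times$ over $X^\circ$ extends uniquely over $X$, and (\ref{autcond}) can be checked over $X^\circ$. The same holds on every scheme \'etale over $X$. Hence $\Aut(\M)=j_*j^{-1}\Aut(\M)$. The sheaves $\K$ and $\K'$ have the same property, by the definition of $\J$ and $\J'$. We may therefore replace $X$ by $X^\circ$.

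On a simple local chart, $\Mb=\bigoplus_Z\Na_Z$, with generators $e_Z$. Condition (\ref{autcond}) says that $h(e_Z)=1+a_Z$ with $a_Z\in\Ann(\I_Z)$. Conversely, any units of this form define an automorphism, since $a_Z$ vanishes outside $Z$. By Lemma \ref{ann},
\[
h(\delta)=\prod(1+a_Z)=1+\sum a_Z,\qquad h(\rho)=\prod(1+a_Z)^{m_Z}=1+\sum m_Za_Z .
\]
These identities hold for arbitrary $a_Z\in\Ann(\I_Z)$, and either product is a unit only if every $1+a_Z$ is. Proposition \ref{coherent} now gives the assertion for $\delta$. It also shows that $h\mapsto h(\rho)$ takes values in $\K'$, and maps the subgroup
\[
\{h\ :\ a_Z=0\text{ whenever }m_Z=0\text{ in }k\}
\]
isomorphically onto $\K'$. These subgroups glue over $X^\circ$ and give the splitting. In the tame case the subgroup is the whole group.
\end{proof}

\begin{dfn}[cf.\ \cite{SS}]
An {\it atlas} $\Ug$ is a family of local charts $(U_\lambda,V_\lambda)$ covering $X$, whose associated log structures are locally isomorphic on every $U_\lambda\times_XU_\mu$. A log structure is {\it of type} $\Ug$ if it is locally isomorphic to these.
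\end{dfn}

Let $\M_1,\M_2$ be log structures of type $\Ug$ on a scheme \'etale over $X$. By Proposition \ref{aut}, all local isomorphisms $\M_1\cong\M_2$ induce the same map $\L_\rho(\M_1)|_{D'}\to\L_\rho(\M_2)|_{D'}$. These maps therefore glue and satisfy the cocycle condition. By descent they define a line bundle $\Co'_\Ug$ on $D'$, with a canonical isomorphism $\L_\rho(\M)|_{D'}\cong\Co'_\Ug$ for every $\M$ of type $\Ug$. In the toric case it is the restricted conormal sheaf of \cite{SS}.

Now let $X$ be a hypersurface scheme. By Lemma \ref{compare} its smooth local charts form an atlas, which we call {\it standard}. The same construction with $\delta$ gives a line bundle $\Co_X$ on $D$, the {\it reduced conormal bundle}. If the irreducible components $Z$ of $X$ are geometrically unibranch, then
\begin{equation}\label{explicit}
\Co_X\cong\bigotimes_Z(\I_Z\otimes\O_D).
\end{equation}
Indeed, $\alpha$ maps $\L_{e_Z}$ onto $\I_Z$ with kernel $\Ann(\I_Z)\L_{e_Z}$, compatibly with isomorphisms of log structures.

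For any embedding of $U$ in a smooth scheme $V$, the sheaf $\T^1_X|_U$ is canonically the cokernel of $\Theta_V|_U\to\N_{U|V}$, where $\Theta_V$ is the tangent bundle and $\N_{U|V}$ is the normal bundle \cite{LS}. Thus $\T^1_X$ is a line bundle on the {\it singular scheme} $S\subset X$, which is defined on a smooth local chart by the partial derivatives of $f$.

\begin{pro}\label{tone}
For a hypersurface scheme with its standard atlas $\Ug$, we have $D'\subset S$ and $\Co'_\Ug\cong(\T^1_X|_{D'})^\vee$.
\end{pro}

\begin{proof}
For a derivation $\partial$ we have $\partial f=\sum m_i(f/f_i)\partial f_i$, so $D'\subset S$. On each smooth local chart, (\ref{local}) identifies $\L_\rho|_{D'}$ with $(\T^1_X|_{D'})^\vee$. This identification commutes with refinements. By Lemma \ref{compare}, the gluing maps of $\Co'_\Ug$ can be computed from common refinements, so the identifications glue.
\end{proof}

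\section{Logarithmic embeddings}

\begin{dfn}[cf.\ \cite{Ste,Kat}]
A log structure $\M$ on a hypersurface scheme $X$ is of {\it embedding type} if it is of type $\Ug$ for the standard atlas. The log scheme $(X,\M)$ is then a {\it logarithmic embedding} of $X$.
\end{dfn}

An {\it extension} of a line bundle $\Co$ on $D$ is a line bundle $\L$ on $X$ together with an isomorphism $\L|_D\cong\Co$. The following is our main criterion.

\begin{thm}\label{main}
Let $X$ be a hypersurface scheme.
\begin{enumerate}
\item The functor $\L_\delta$ is an equivalence from the groupoid of log structures of embedding type on $X$ to the groupoid of extensions of $\Co_X$.
\item If $X$ is tame, $\L_\rho$ is an equivalence from the same groupoid to the groupoid of extensions of $(\T^1_X|_D)^\vee$.
\end{enumerate}
\end{thm}

We prove it together with the version for singular ambient spaces.

\begin{thm}\label{general}
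Let $X$ be a tame scheme satisfying $(S_2)$, and let $\Ug$ be any atlas on $X$. Then $\L_\rho$ is an equivalence from the groupoid of log structures of type $\Ug$ to the groupoid of extensions of $\Co'_\Ug$.
\end{thm}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
Let $(w,\Co)$ be $(\delta,\Co_X)$ or $(\rho,\Co'_\Ug)$, according to the case. Then $\L_w$ is a morphism between two stacks on the \'etale site of $X$: that of log structures of the given type, and that of extensions of $\Co$.

In the first stack, objects exist locally and any two are locally isomorphic, by the definition of an atlas. The same is true in the second, because $\Co$ is locally trivial and $\O_X^\times\to\O_D^\times$ is surjective. The automorphism sheaf of an extension is $\K$, so $\L_w$ is bijective on automorphism sheaves by Proposition \ref{aut}.

It follows that $\L_w$ is bijective on all sheaves of isomorphisms, so it is fully faithful. An extension is locally in its image. By full faithfulness the local preimages carry a descent datum, and they glue. Hence $\L_w$ is an equivalence. Part 2 of Theorem \ref{main} follows from Theorem \ref{general} and Proposition \ref{tone}.
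\end{proof}

\begin{rem}
The boundary of a Gorenstein toric variety which is regular in codimension two gives a local chart. So Theorem \ref{general} contains the existence criterion of \cite{SS} for schemes over a field. It also applies to non-toric models, such as the divisor $t=0$ of $xy=t\,g(z_1,\dots,z_n)$ for any polynomial $g\neq0$.
\end{rem}

The next example shows that $\T^1_X$ cannot replace $\Co_X$ in general. The obstruction in it is familiar from the theory of primitive multiple schemes \cite{Dre}.

\begin{exa}\label{wild}
Let $k$ be algebraically closed of characteristic $p>0$, and let $m$ be a positive multiple of $p$. Take a smooth surface $Y\subset\P^3$ of degree $m+3$ and put $L=\O_Y(1)$, so that $\omega_Y=L^{m-1}$. The class $c_1(L)\in\H^1(Y,\Omega^1_Y)$ is non-zero, because $\H^1(\Omega^1_{\P^3}(-m-3))$ and $\H^1(\O_Y(-m-3))$ vanish. By Serre duality, there is a cocycle $\theta=(\theta_{ab})$ of derivations $\O_Y\to L^{m-1}$ with $\theta\cup c_1(L)\neq0$ in $\H^2(Y,L^{m-1})$.

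Reglue the algebra $\O_Y\oplus L\oplus\dots\oplus L^{m-1}$ by the automorphisms $g\mapsto g+\theta_{ab}(g_0)$, where $g_0$ is the component of $g$ in $\O_Y$. We get a hypersurface scheme $X$ with local equation $t^m=0$. The scheme $D$ and the nilradical are not changed by the regluing, so $\Co_X=L\otimes_{\O_Y}\O_D$ by (\ref{explicit}).

Let $g_{ab}$ be transition functions of $L$. The obstruction to extending $\Co_X$ is the class of $\theta_{ab}(g_{bc})/g_{bc}$, which is $\theta\cup c_1(L)\neq0$. Hence $X$ has no logarithmic embedding. On the other hand $S=X$, since $p$ divides $m$. So $\T^1_X$ is itself a line bundle on $X$, and it extends $\T^1_X|_D$.
\end{exa}

\section{Logarithmic semistable reductions}

\begin{dfn}[cf.\ \cite{KN,Kat}]
A log structure $\M$ of embedding type is of {\it semistable type} if $\rho$ lifts to a global section $t$ of $\M$.
\end{dfn}

Locally $t$ comes from an equation $V\to\A^1$ of $U$. It defines a morphism from $(X,\M)$ to the standard log point.

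\begin{thm}\label{semistable}
A hypersurface scheme $X$ has a log structure of semistable type if and only if $\T^1_X|_{D'}$ is trivial and $\Co_X$ extends to $X$. If $X$ is tame, the second condition can be omitted, and the isomorphism classes of pairs $(\M,t)$ correspond bijectively to the trivializations of $\T^1_X|_D$.
\end{thm}

\begin{proof}
A lift $t$ is the same as a trivialization of $\L_\rho(\M)$. So the conditions are necessary, by Proposition \ref{tone} and Theorem \ref{main}.

Suppose that they hold, and choose $\M$ of embedding type. The class of $\L_\rho(\M)$ vanishes in $\Pic D'$, so it comes from $\H^1(X,\K')$. By the splitting in Proposition \ref{aut}, it comes from a class in $\H^1(X,\Aut(\M))$. Twisting $\M$ by the inverse of this class gives a log structure of embedding type with trivial $\L_\rho$.

In the tame case, Theorem \ref{main} identifies the pairs $(\M,t)$ with the extensions of $(\T^1_X|_D)^\vee$ whose line bundle is $\O_X$.
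\end{proof}

\section{Embeddings into smooth varieties}

If $X$ is a divisor of a smooth scheme, its normal bundle restricts to $\T^1_X$ on $S$ (cf.\ \cite[Proposition 3.2]{Kat}). For affine schemes the converse holds.

\begin{thm}\label{affine}
Let $X$ be an affine hypersurface scheme, $\L$ a line bundle on $X$, and $\lambda\colon\L|_S\to\T^1_X$ an isomorphism. Then $X$ is a divisor of a smooth affine scheme $V$, with an isomorphism $\N_{X|V}\cong\L$ under which $\lambda$ is the canonical map.
\end{thm}

\begin{proof}
Embed $X$ in an affine space $W$, with ideal $I$. The normal sheaf $\N$ is locally free, and $\lambda$ lifts to a map $\L\to\N$. Replacing $W$ by $W\times\A^r$ adds to $\N$ a summand $\O_X^r$ which maps to zero in $\T^1_X$. So we may assume that $\L\to\N$ is a split injection. Put $F=(\N/\L)^\vee\subset I/I^2$.

After replacing $W$ by an affine \'etale $W$-scheme in which the preimage of $X$ maps isomorphically to $X$, the module $F$ lifts to a finite projective module $\widetilde F$ on $W$ \cite[Tag 07M5]{Sta}. Lift $F\to I/I^2$ to $\widetilde F\to I$, and let $V\supset X$ be the subscheme defined by the image.

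Since $\L$ maps onto $\T^1_X$, the map $\Theta_W|_X\to\N/\L$ is surjective. By the Jacobian criterion, $V$ is smooth along $X$, of codimension $\operatorname{rank}\N-1$ in $W$. Thus $X$ is a divisor of $V$, with normal bundle $\Ker(\N\to F^\vee)=\L$. Finally, invert a function which is $1$ on $X$ and vanishes on the non-smooth locus of $V$.
\end{proof}

\begin{cor}\label{affinecor}
Let $X$ be a normal crossing variety.
\begin{enumerate}
\item If $X$ is affine, every log structure of embedding type on $X$ is associated to an embedding as a divisor of a smooth affine variety.
\item If $X$ is quasi-projective, it has a logarithmic embedding if and only if some Zariski locally trivial affine space bundle over $X$ is a divisor of a smooth variety.
\end{enumerate}
\end{cor}

\begin{proof}
Here $D=S$, so part 1 follows from Theorems \ref{main} and \ref{affine}.

Let $X'\to X$ be an affine space bundle. The sheaf $\T^1_{X'}$ is the pull-back of $\T^1_X$. The map $\Pic X\to\Pic X'$ is bijective because $X$ is seminormal \cite{Tra}, and $\Pic D\to\Pic(D\times_XX')$ is injective because $D$ is reduced. Hence $\T^1_X$ extends to $X$ if and only if $\T^1_{X'}$ extends to $X'$. By Jouanolou's lemma \cite{Jou} there is such an $X'$ which is affine, and part 2 follows.
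\end{proof}

We turn to projective varieties. Over an algebraically closed field, a nodal curve lies on a smooth surface \cite{AK}. So the range of dimensions in the next theorem is the best possible.

\begin{thm}\label{counter}
For every field $k$ and every $d\geq2$, there is a $d$-dimensional projective simple normal crossing variety with two components which has a logarithmic embedding but is not a divisor of a smooth scheme.
\end{thm}

We use the formula $\T^1_X\cong\N_{D|X_1}\otimes\N_{D|X_2}$ for a union of two smooth schemes meeting transversally along $D$ (\cite{Fri}, or (\ref{explicit}) and Proposition \ref{tone}). We also need a construction, which will serve again in \S7.

Let $B$ be a smooth projective geometrically connected variety, and let $\Gamma\subset B$ be a non-empty smooth divisor, possibly disconnected. Let $M$ be a line bundle on $\Gamma$, and let $e\in\H^1(\Gamma,M)$. The class $(e,0)$ defines an extension of coherent sheaves on $B$,
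\[
0\longrightarrow M\longrightarrow\mathcal F\longrightarrow\O_Bz_0\oplus\O_Bz_1\longrightarrow0 .
\]
Put $X(M,e)=\P(\mathcal F)$. Locally $\mathcal F\cong\O_B^2\oplus\O_\Gamma$, so $X(M,e)$ is a projective simple normal crossing variety of dimension $\dim B+1$ without triple points. It is the union of $X_1=B\times\P^1$ and the $\P^2$-bundle $X_2=\P(\mathcal F|_\Gamma)$, which meet along $D=\Gamma\times\P^1$. The conormal bundle of $D$ in $X_2$ is $M\boxtimes\O(-1)$.

\begin{pro}\label{reduction}
If $M$ extends to a line bundle on $B$, then $X=X(M,e)$ has a logarithmic embedding. Moreover, the following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $X$ is a divisor of a smooth projective variety;
\item[{\rm(ii)}] $X$ is a divisor of a smooth scheme;
\item[{\rm(iii)}] there are a line bundle $L$ on $B$, a class $\tilde e\in\H^1(B,L)$, and an isomorphism $L|_\Gamma\cong M$ which takes $\tilde e|_\Gamma$ to $e$.
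\end{enumerate}
\end{pro}

\begin{proof}
If $L$ extends $M$, then $\O_X(1)$ tensored with the pull-back of $L^{-1}(\Gamma)$ extends $\T^1_X$. This proves the first assertion.

Assume (iii), and let $\widetilde{\mathcal F}$ be the extension of $\O_B^2$ by $L$ with class $(\tilde e,0)$. Its push-out along $L\to M$ is $\mathcal F$. Hence $X$ is a divisor of the $\P^2$-bundle $\P(\widetilde{\mathcal F})$, which gives (i). Clearly (i) implies (ii).

Now let $X$ be a divisor of a smooth scheme $V$. The conormal bundle of $X_1$ in $V$ restricts to that of $D$ in $X_2$. So it has the form $L\boxtimes\O(-1)$, and we get an isomorphism $L|_\Gamma\cong M$. Consider the conormal sequences
\begin{gather*}
0\to L\boxtimes\O(-1)\to\Omega^1_V|_{X_1}\to\Omega^1_{X_1}\to0,\\
0\to M\boxtimes\O(-1)\to\Omega^1_{X_2}|_D\to\Omega^1_D\to0 .
\end{gather*}
Pull them back to the direct summands of $\Omega^1_{X_1}$ and $\Omega^1_D$ which come from $\P^1$. By the K\"unneth formula, we obtain classes
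\[
\xi\in\H^1(B,L)\otimes\H^0(\Theta_{\P^1}(-1)),\qquad\eta\in\H^1(\Gamma,M)\otimes\H^0(\Theta_{\P^1}(-1)).
\]
The restriction of the first sequence to $D$ maps to the second, so $\xi$ restricts to $\eta$.

We compute $\eta$. Lift $z_1$ to a global section of $\mathcal F|_\Gamma$. Lift $z_0$ to local sections $z_{0,a}$, so that $e_{ab}=z_{0,a}-z_{0,b}$ represents $e$. The maps $[z_{0,a}:z_1]$ extend the projection $D\to\P^1$ locally to $X_2$, and so give local liftings of $\Omega^1_{\P^1}$ to $\Omega^1_{X_2}|_D$. The difference of two liftings sends $d(z_0/z_1)$ to $e_{ab}\otimes z_1^{-1}$. Hence $\eta=\pm e\otimes\partial/\partial z_0$.

Choose a linear form on $\H^0(\Theta_{\P^1}(-1))$ which takes $\eta$ to $e$. It takes $\xi$ to a class $\tilde e$ as in (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
For $d\geq3$, take $B=\P^2\times\P^{d-3}$ and $\Gamma=\P^1\times\P^{d-3}$, where $\P^1$ is a line. Take $M=\O(-2)\boxtimes\O$ and $e\neq0$. The only extension of $M$ to $B$ has vanishing $\H^1$, and Proposition \ref{reduction} applies.

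For $d=2$, glue $X_1=\P^2$ to $X_2=\P^1\times\P^1$ by identifying a line with the diagonal $D$. Then $\T^1_X$ has degree $3$. The bundles $\O(3)$ and $\O(1,2)$ glue to an ample line bundle which extends it. So $X$ is projective and has a logarithmic embedding.

Suppose that $X$ is a divisor of a smooth scheme $V$. Comparing degrees on $D$, we find $\O_V(X_1)|_{X_1}=\O(2)$ and $\O_V(X_2)|_{X_1}=\O(1)$. Hence $\mathcal G=\O_V(X_1-2X_2)$ is trivial on $X_1$. All line bundles on $\P^2$ have vanishing $\H^1$, so a generator of $\mathcal G|_{X_1}$ lifts to every thickening $nX_1$. It restricts to a generator on $nD\subset X_2$.

For large $n$ we have $\H^1(X_2,\mathcal G|_{X_2}(-nD))=0$, so this generator lifts to a section on $X_2$. The section has no zero on the ample divisor $D$, and therefore has no zero at all. Thus $\O(1,1)\cong\O_V(2X_2)|_{X_2}$. This is impossible, since $\O(1,1)$ is not a square.
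\end{proof}

\section{Undecidability of the embedding problem}

In this section $k_0$ is a prime field. Applying the following theorem to a set $\Sigma$ which is not recursive gives the undecidability stated in \S1.

\begin{thm}\label{undec}
Let $d\geq6$, and let $\Sigma\subset\Na$ be recursively enumerable. There is a computable sequence $(X_a)_{a\in\Na}$ of $d$-dimensional projective simple normal crossing varieties over $k_0$, without triple points, with the following properties.
\begin{enumerate}
\item Every $X_a$ has a logarithmic embedding.
\item If $a\in\Sigma$, then $X_a$ is a divisor of a smooth projective variety.
\item If $a\notin\Sigma$, then for no field $k\supset k_0$ is $X_a\otimes k$ a divisor of a smooth $k$-scheme.
\end{enumerate}
\end{thm}

Fix an elliptic curve $(E,o)$ over $k_0$ all of whose geometric endomorphisms are defined over $k_0$. One can take a curve without complex multiplication over $\mathbf Q$, or an ordinary curve over $\F_p$. Let $\wp\colon E\to\P^1$ be given by $|2o|$. On $E^2$ put
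\[
\Pi=(p_1+p_2)^*\O(o)\otimes p_1^*\O(-o)\otimes p_2^*\O(-o).
\]
For a symmetric integral matrix $Q$ of size $N$, define a line bundle on $E^N$ by
\[
L_Q=\bigotimes_ip_i^*\O(Q_{ii}\,o)\otimes\bigotimes_{i<j}(p_i,p_j)^*\Pi^{Q_{ij}} .
\]
By the theorem of the cube, the homomorphism given by an integral matrix $u$ satisfies
\begin{equation}\label{cube}
u^*L_Q\cong L_{{}^tuQu}.
\end{equation}
The proof of the theorem needs two lemmas.

\begin{lem}\label{curves}
There are finitely many homomorphisms $\gamma\colon E\to E^N$ such that:
\begin{enumerate}
\item over an algebraically closed field, a line bundle which has degree zero on every $\gamma$ lies in $\Pic^0(E^N)$;
\item $\gamma^*L_Q\cong\wp^*\O(d_\gamma(Q))$, where $d_\gamma$ is an integral linear form in $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider first the coordinate axes $\iota_i$, and the maps $\iota_i\alpha+\iota_j$, where $i<j$ and $\alpha$ runs through a basis of $\End E$. A line bundle on $E^N$ is an exterior product, tensored with $\bigotimes_{i<j}(p_i,\beta_{ij}p_j)^*\Pi$ for some $\beta_{ij}\in\End E$. If it has degree zero on the axes, the factors of the exterior product have degree zero. Its degree on $\iota_i\alpha+\iota_j$ is then $\deg(\alpha+\beta_{ij})-\deg\alpha-\deg\beta_{ij}$. This pairing is non-degenerate, which gives the first property.

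The pull-back of $L_Q$ by any of these maps is symmetric, and its degree $c$ is linear in $Q$. So it differs from $\O(c\,o)$ by a $2$-torsion bundle, and its pull-back by $[2]$ is $\O(4c\,o)=\wp^*\O(2c)$. The doubles of the above maps therefore have both properties.
\end{proof}

\begin{lem}\label{cut}
Let $Y$ be a smooth projective geometrically connected $k_0$-variety with a rational point. Let $Z\to Y$ be a morphism from a disjoint union of smooth projective surfaces, and let $c\geq4$. There are a smooth projective geometrically connected variety $Y'\supset Z\sqcup\P^2$ of dimension $c$, and a morphism $Y'\to Y$ which extends the given one and is constant on $\P^2$, with the following property. Over every field $k\supset k_0$, a line bundle on $E\times Y'$ which has degree zero on a line of $\{o\}\times\P^2$ is a pull-back from $E\times Y$.
\end{lem}

\begin{proof}
Embed $Z\sqcup\P^2$ in $\P^m$ with $m\geq c$, and hence in $W=Y\times\P^m$. A smooth surface in a smooth projective variety of dimension $\geq5$ lies on smooth hypersurface sections of arbitrarily large degree (\cite{AK} over infinite fields, \cite{Po1} over finite fields). For such a section $H$ of large degree, $H$ is geometrically connected and $\H^i(H,\O_H(-jH))=0$ for $i=1,2$ and all $j\geq1$. By the Grothendieck--Lefschetz theorem \cite[XII, 3.6]{SGA2}, restriction to $H$ is then bijective on Picard groups, over every extension field. Cutting repeatedly, we obtain $Y'\subset W$ of dimension $c$ with $\Pic W_K\cong\Pic Y'_K$ for all fields $K\supset k_0$.

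Take $K=k(E)$. A line bundle on $E\times Y'$ which is trivial on $Y'_K$ comes from $E$. It follows that every line bundle on $E\times Y'$ comes from $E\times Y\times\P^m$. The condition on the line makes its component along $\P^m$ trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{undec}]
There are five steps.

\medskip
{\sc Step 1}: {\it The equations.}
By the theorem of Davis--Putnam--Robinson--Matiyasevich, $\Sigma$ is Diophantine \cite{Dav}. After introducing unknowns for products, we find $F_1,\dots,F_q\in\Z[x_1,\dots,x_g]$ of degree $\leq2$ such that $a\in\Sigma$ if and only if the system
\[
x_1=a,\qquad F_1(x)=\dots=F_q(x)=0
\]
has a solution in $\Na^g$. Replace each product $x_ix_j$ by a new unknown $s_{ij}=s_{ji}$, and let $n\in\Z^r$ be the vector of all the $x_i$ and $s_{ij}$. We obtain a linear system
\begin{equation}\label{linear}
\lambda_\nu(n)=c_\nu\qquad(0\leq\nu\leq q),
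\end{equation}
in which only $c_0=a$ depends on $a$. Thus $a\in\Sigma$ if and only if (\ref{linear}) has a solution $n\in\Na^r$ with $s_{ij}=x_ix_j$ for all $i,j$.

We may assume that (\ref{linear}) is solvable in $\Z^r$ for every $a$. To arrange this, first replace each equation $F_\nu=0$ by the two equations $F_\nu+y_\nu^2=0$ and $y_\nu=0$, with a new unknown $y_\nu$.

Define symmetric matrices, depending affinely on $n$, by
\[
P(n)=\begin{pmatrix}1&{}^tx\\x&(s_{ij})\end{pmatrix},\qquad Q(n)=\diag\bigl(-P(n),\,2P(n)\bigr).
\]

\medskip
{\sc Step 2}: {\it Curves which impose the linear equations.}
Let $\F_1$ be the blow-up of $\P^2$ at a rational point, with exceptional curve $\Xi$. Put $T=(\F_1)^r$ and $\O_T(n)=\O(n_1\Xi)\boxtimes\dots\boxtimes\O(n_r\Xi)$. The divisor $\Xi$ has degree $-1$ on itself and degree $1$ on a fiber of the ruling. Using covers of these curves and constant maps, we get for each integral linear form $\lambda$ a morphism $\tau_\lambda\colon\P^1\to T$ with
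\[
\tau_\lambda^*\O_T(n)\cong\O(\lambda(n))\quad\text{for all }n\in\Z^r.
\]
Fix $t_0\in T(k_0)$ with no coordinate on $\Xi$, and put
\[
Y=E^{2g+1}\times T\times\P^1,\qquad y_0=(0,t_0,0)\in Y .
\]
On $E\times Y=E^{2g+2}\times T\times\P^1$ consider the line bundles
\[
\L(n)=L_{Q(n)}\boxtimes\O_T(n)\boxtimes\O(1).
\]
Apply Lemma \ref{curves} with $N=2g+2$, and write $d_\gamma(Q(n))=b_\gamma+\ell_\gamma(n)$ with $\ell_\gamma$ linear. By a {\it test surface} we mean one of the following surfaces of $Y$ through $y_0$: a product of two of the factors $E$, or one of the factors $\F_1$.

We now list finitely many curves $C\to E\times Y$, each with a line bundle $M_C$ and a class $e_C\in\H^1(C,M_C)$.
\begin{enumerate}
\item[(a)] For each factor $\F_1$, a line in that factor disjoint from $\Xi$, with the other coordinates constant and the last one equal to $\infty$. Here $M_C=\O$.
\item[(b)] For each $\nu$, the map $(0,\tau_{\lambda_\nu},\infty)$ from $\P^1$, with $M_C=\O(c_\nu)$.
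\item[(c)] For each $\gamma$, the map $(\gamma,\tau_{-\ell_\gamma}\circ\wp,\infty)$ from $E$, with $M_C=\wp^*\O(b_\gamma)$.
\item[(d)] For each test surface, a copy of $E\times\{y_0\}$, with $M_C=\O(-o)$.
\end{enumerate}
In cases (a)--(c) we take $e_C=0$. In case (d) we take a generator $e_0$ of $\H^1(E,\O(-o))$. If $n\in\Z^r$ solves (\ref{linear}), then $\L(n)$ pulls back to $M_C$ on every curve of the list.

\medskip
{\sc Step 3}: {\it The varieties $X_a$.}
Let $Z$ be the disjoint union of the test surfaces and of the surfaces $C\times\P^1$ for the curves (a)--(c). The latter map to $Y$ through $C$. Let $Y'$ be given by Lemma \ref{cut} with $c=d-2$.

Our curves lift to disjoint smooth curves in $E\times Z\subset E\times Y'$. A curve (d) lifts to $E\times\{y_0\}$, with $y_0$ taken in its own test surface. Any other curve $C$ lifts to the graph, over $C\times\{0\}$, of its map to the first factor $E$. Add to these a line of $\{o\}\times\P^2$, with the trivial bundle and the zero class.

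Let $B$ be the blow-up of $E\times Y'$ along all these curves, and let $\Gamma$ be the exceptional divisor. Let $(M,e)$ on $\Gamma$ be the pull-back of the pairs $(M_C,e_C)$. We define $X_a=X(M,e)$; it has dimension $d$. The only datum which varies with $a$ is the bundle $\O(a)$ on one curve of type (b), so equations for $X_a$ can be computed from $a$.

An integral solution $n$ of (\ref{linear}) gives an extension of $M$ to $B$, namely the pull-back of $\L(n)$. Hence $X_a$ has a logarithmic embedding, by Proposition \ref{reduction}.

\medskip
{\sc Step 4}: {\it A solution gives an embedding.}
Let $a\in\Sigma$, and take a solution $n\in\Na^r$ of (\ref{linear}) with $s_{ij}=x_ix_j$. Let $u\colon E^{g+1}\to E$ be given by the row $(1,x_1,\dots,x_g)$. Then $P(n)={}^tuu$, and (\ref{cube}) gives
\[
\L(n)\cong u^*\O(-o)\boxtimes u^*\O(2o)\boxtimes\O_T(n)\boxtimes\O(1).
\]
Choose a section $\sigma_1$ of $\O(2o)$ which does not vanish at $o$. Let $\sigma_2$ be the canonical section of $\O_T(n)$, which exists because $n\in\Na^r$. Let $\sigma_3$ be a section of $\O(1)$ with divisor $\infty$. Consider
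\[
u^*e_0\boxtimes u^*\sigma_1\boxtimes\sigma_2\boxtimes\sigma_3\in\H^1(E\times Y,\L(n)).
\]
This class vanishes on the curves (a)--(c), because they lie over $\infty$. On the curves (d) it is a non-zero multiple of $e_0$. On the additional line it vanishes, since $\H^1(\P^1,\O)=0$. After rescaling the isomorphisms with the $M_C$, its pull-back to $B$ satisfies (iii) of Proposition \ref{reduction}. So $X_a$ is a divisor of a smooth projective variety.

\medskip
{\sc Step 5}: {\it An embedding gives a solution.}
Suppose that $X_a\otimes k$ is a divisor of a smooth $k$-scheme. We may take $k$ algebraically closed. Let $(L,\tilde e)$ be as in (iii) of Proposition \ref{reduction}. The bundle $L$ is trivial on the fibers of $B\to E\times Y'$, so $L$ and $\tilde e$ descend to $E\times Y'$. By Lemma \ref{cut}, $L$ comes from a line bundle $\L$ on $E\times Y$. This bundle pulls back to $M_C$ on each of the curves (a)--(d). Moreover, for every test surface $Z_0$, the class $\tilde e$ shows that the restriction map
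\begin{equation}\label{test}
\H^1(E\times Z_0,\L)\longrightarrow\H^1(E\times\{y_0\},\L)
\end{equation}
is non-zero.

The bundle $\L$ is an exterior product of line bundles on $E^{2g+2}$, $T$ and $\P^1$. By (a), the second factor is $\O_T(n)$ for some $n\in\Z^r$. By (b), $n$ solves (\ref{linear}). By (c) and Lemma \ref{curves}, the first factor differs from $L_{Q(n)}$ by an element of $\Pic^0$. If $Z_0$ is the $j$-th factor $\F_1$, the source of (\ref{test}) is $\H^1(E,\O(-o))\otimes\H^0(\F_1,\O(n_j\Xi))$. Hence $n\in\Na^r$.

Regard $Q=Q(n)$ as a bilinear form on $\Z^{2g+2}=\Z h\oplus\Z^{2g+1}$, where $h$ is the first basis vector. We have $Q(h,h)=-1$. Let $v\in\Z^{2g+1}$ have at most two non-zero coordinates, and put $v'=v+Q(h,v)h$. Then
\[
Q(h,v')=0,\qquad Q(v',v')=Q(v,v)+Q(h,v)^2 .
\]
The homomorphism $E^2\to E^{2g+2}$ with columns $h,v'$ lands in $E\times Z_0$ for a test surface $Z_0$. It maps the first axis isomorphically to $E\times\{y_0\}$. By (\ref{test}), the pull-back of $\L$ to $E^2$ has non-zero $\H^1$. By (\ref{cube}), this pull-back is an exterior product of line bundles of degrees $-1$ and $Q(v',v')$. The K\"unneth formula now gives $Q(v',v')\geq0$.

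The quadratic form $v\mapsto Q(v,v)+Q(h,v)^2$ has the matrix
\[
\diag\bigl((x_ix_j-s_{ij})_{i,j},\ 2P(n)\bigr),
\]
and we have shown that its principal submatrices of size $\leq2$ are positive semi-definite. The first block gives $s_{ii}\leq x_i^2$, and the second gives $s_{ii}\geq x_i^2$. So the first block has zero diagonal, and its $2\times2$ principal submatrices then force it to vanish. Thus $s_{ij}=x_ix_j$ for all $i,j$, and $a\in\Sigma$ by Step 1.
\end{proof}

\end{document}
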